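\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\theta{\vartheta}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problems}[theorem]{Open Problems}
\numberwithin{equation}{section}

\begin{document}

\title{Self-similarly expanding networks in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study networks that expand homothetically under curve shortening
flow out of $k$ half-lines in $\R^n$. Their number is bounded in terms
of $k$ alone, even if arbitrary junctions and integer multiplicities
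are allowed. For distinct half-lines there is at least one, and for
three distinct half-lines there is exactly one. Each of them has at
most $\frac2{\sqrt3\pi}k(k-2)$ triple points. For every $n\ge4$, the
order $k^2$ is attained by embedded networks with only triple points.
\end{abstract}

\maketitle

\section{Introduction}\label{intro sec}

\noindent Schn\"urer and Schulze \cite{SS} proved that three distinct
half-lines in the plane with a common start point are the initial
configuration of exactly one homothetically expanding network of three
curves that meet at $120^\circ$. In this paper, we allow any number of
half-lines in any dimension, and we make no assumption on the shape of
the network. We show that there are only finitely many solutions, and
we estimate how many triple points a solution can have. In dimension
at least four, this estimate has the optimal order.

To state the results, let $l_1,\ldots,l_k$ be half-lines in $\R^n$,
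$n\ge2$, that start at the origin. They need not be distinct. We
consider closed sets $\Gamma\subset\R^n$ that are locally finite unions
of smooth embedded curves, called edges, such that
\begin{itemize}
\item edges meet only in their boundary points, called vertices, and
  at least three edges meet at each vertex,
\item each edge carries a positive integer multiplicity,
\item at each vertex, the unit tangent vectors pointing into the
  edges, counted with multiplicity, add up to zero (the balancing
  condition),
\item the edges of $\sqrt{2t}\,\Gamma$, $t>0$, move by curve
  shortening flow,
\item as $t\searrow0$, the length measure of $\sqrt{2t}\,\Gamma$,
  counted with multiplicity, converges weakly to the sum of the length
  measures of $l_1,\ldots,l_k$.
\end{itemize}

\begin{definition}
We call such a network $\Gamma$ an \emph{expander} out of
$l_1,\ldots,l_k$. A \emph{triple point} is a vertex with exactly three
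edges, all of multiplicity one. An expander is \emph{regular} if all
multiplicities are one and all vertices are triple points. Its
\emph{type} is the underlying abstract graph, together with the
multiplicities and the half-lines to which the unbounded edges are
asymptotic.
\end{definition}

\noindent An expander may be disconnected or contain loops, and it is
not assumed to have finitely many vertices. We prove the following

\begin{theorem}\label{main thm}
Let $l_1,\ldots,l_k$, $k\ge3$, be half-lines in $\R^n$ that start at
the origin.
\begin{enumerate}[(i)]
\item If they are distinct, there is a regular expander out of them
  which is a connected tree. For $k=3$, it is the only expander.
\item The number of expanders out of $l_1,\ldots,l_k$, and the number
  of vertices of each of them, are bounded by a constant that depends
  only on $k$. Each expander is determined by its type.
\item Every expander out of $l_1,\ldots,l_k$ has at most
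  $$\frac2{\sqrt3\,\pi}\,k(k-2)$$
  triple points. For $k\le6$, no regular expander contains a loop.
\end{enumerate}
\end{theorem}

\noindent Loops do occur for $k=7$, see Remark \ref{hept rem}. The
exponent in (iii) cannot be lowered in any dimension $n\ge4$.

\begin{theorem}\label{sharp thm}
There is $c>0$ such that, for every $k\ge3$, some regular expander out
of $k$ distinct half-lines in $\R^4$ has at least $ck^2$ triple points.
In $\R^3$, the same holds with $ck^{3/2}$ in place of $ck^2$.
\end{theorem}

\noindent We do not determine the optimal order in $\R^3$.

Let us outline the proofs. The edges of an expander are geodesics of a
negatively curved metric. So the distance function is convex on each
cell of $\Gamma\times\Gamma$, and the determinant of its Hessian is
non-negative. By the balancing condition, the integral of this
determinant is a boundary term, which is at most $k(k-2)$. Each triple
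point contributes $\sqrt3\pi/2$ to the integral. This gives the bound
in (iii).

Vertices with almost collinear edges contribute very little. We regard
them as collisions of particles. Only boundedly many collisions are
strong compared with the spread of the particles in phase space, and
weak collisions cannot connect all particles. An induction then bounds
the number of vertices.

For Theorem \ref{sharp thm}, we start with a periodic network that is
immersed in the plane and bend it slightly into two more dimensions.
We find an exponentially growing bending that preserves the
$120^\circ$ condition to second order and makes the network rigid.
Large pieces of it therefore persist in the curved metric.

In the plane, Mazzeo and S\'aez \cite{MS} constructed connected
expanding trees for any number of half-lines. They use the metric
mentioned above, which was also known to Ilmanen and White. Uniqueness
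in a topological class was shown in the plane by S\'aez \cite{Saez} and
by Ilmanen, Neves and Schulze \cite{INS}. Sections \ref{ex sec} and
\ref{uniq sec} adapt the minimization of \cite{MS} and the convexity
argument of \cite{INS}. Expanders out of three half-lines in $\R^n$ are
used by Schulze and White \cite{SW}. Lira, Mazzeo, Pluda and S\'aez
\cite{LMPS} construct a planar network flow from each choice of
expanders at the vertices of an initial network. They conjecture that
a union of half-lines in the plane has only finitely many regular
expanders. Part (ii) contains this statement.

Bounds for the number of vertices of geodesic nets go back to a
question of Gromov, see the survey \cite{NP}. Memarian \cite{Mem}
treats nets of degree three or four in the Euclidean plane, Parsch
\cite{Parsch} treats planar nets with three boundary vertices, and
Bosch \cite{Bosch} treats Euclidean nets close to a multiple line. The
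interaction functional in Section \ref{vert sec} is that of Bony
\cite{Bony} from kinetic theory. Weighted counts of collisions and the
splitting into clusters are familiar from particle systems, see
\cite{Serre,Vas}.

Section \ref{eqn sec} collects properties of the equation. We
construct an expanding tree in Section \ref{ex sec}, and we count
triple points and vertices in Sections \ref{triple sec} and
\ref{vert sec}. The proof of Theorem \ref{main thm} is completed in
Section \ref{uniq sec}, and Theorem \ref{sharp thm} is proved in
Section \ref{many sec}. Appendix \ref{further sec} contains examples
and open problems.

\section{Derivation of the Equation}\label{eqn sec}

\noindent Let $x$ be a curve parametrized by Euclidean arc length, with
tangent $\tau=x'$. The family $\sqrt{2t}\,x$ moves by curve shortening
flow if and only if
\begin{equation}\label{ode}
\tau'=x-\langle x,\tau\rangle\tau.
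\end{equation}
The solutions are the geodesics of the complete metric
$g=e^{|x|^2}|dx|^2$. Angles are the same for $g$ and for the Euclidean
metric. The sectional curvature of $g$ on a plane $\Pi$ is
$-e^{-|x|^2}(2+|x^\perp|^2)<0$, where $x^\perp$ is the part of $x$
orthogonal to $\Pi$.

Let $d$ be the distance of $g$. We use the following standard facts on
complete simply connected manifolds of negative curvature, see
\cite{BGS,HI}.
\begin{itemize}
\item Two points are joined by a unique geodesic, $d^2$ is smooth, and
  $d$ is convex along pairs of geodesics. If two distinct points move
  along geodesics, the second derivative of their distance vanishes
  only if both velocities are tangent to the segment joining them.
\item The angle sum of a geodesic triangle is at most $\pi$, and less
  than $\pi$ if the triangle is non-degenerate. Complete geodesics at
  bounded distance from each other coincide.
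\item Geodesic rays at bounded distance are called asymptotic. From
  each point, there starts exactly one ray asymptotic to a given ray.
\item The Busemann function $\beta_i$ of $l_i$, with $\beta_i(0)=0$, is
  convex, $1$-Lipschitz and of class $C^2$. It decreases with unit
  speed along the rays asymptotic to $l_i$, and its Hessian is
  positive definite orthogonally to these rays.
\end{itemize}

\noindent Put $r=|x|$, and let $\psi\in[0,\pi]$ be the angle between
$x$ and $\tau$.

\begin{lemma}\label{geod lem}
Along a solution of \eqref{ode}, $e^{r^2/2}\,x\wedge\tau$ is constant.
For $r>0$, we have
$$\psi'=-\left(r+\tfrac1r\right)\sin\psi,\qquad|\tau'|\le|\psi'|.$$
An arc that stays in $\{r\ge R\}$ subtends an angle of at most
$\pi/(1+R^2)$ at the origin.
\end{lemma}
\begin{proof}
Equation \eqref{ode} gives
$(x\wedge\tau)'=-\langle x,\tau\rangle\,x\wedge\tau$ and
$(r\cos\psi)'=1+r^2\sin^2\psi$. As $r'=\cos\psi$, the first claim and
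the formula for $\psi'$ follow. Moreover, $|\tau'|=r\sin\psi$ and
$|(x/r)'|=r^{-1}\sin\psi=-\psi'/(1+r^2)$.
\end{proof}

\noindent In particular, $\psi\to0$ along every geodesic ray. So if we
scale a ray down, its length measure converges to that of the
half-line from the origin to which it is asymptotic.

It is convenient to work with compact pieces. A \emph{net} is a finite
graph, possibly with multiple edges, together with a map to $\R^n$ that
sends each edge to a non-constant geodesic segment. The map need not be
injective. Vertices of degree one are called \emph{end points}. At all
other vertices, called \emph{inner}, we require the balancing
condition. An inner vertex is \emph{essential} if its tangent vectors
are not all collinear.

\begin{lemma}\label{trunc lem}
Let $\Gamma$ be an expander out of $k$ half-lines. Replace each edge of
multiplicity $m$ by $m$ parallel edges. Then there are arbitrarily
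large $R$ such that $\Gamma\cap\overline B_R$ is a net with at most $k$
end points, and all its inner vertices are essential.
\end{lemma}
\begin{proof}
Almost every sphere $\partial B_R$ is transversal to $\Gamma$ and
contains no vertex. Let $N(R)$ be the number of its intersections with
$\Gamma$, counted with multiplicity. Then $\int_0^RN$ is at most the
Euclidean length of $\Gamma\cap B_R$, which is $kR+o(R)$. Hence
$N(R)\le k$ for arbitrarily large such $R$. By uniqueness for
\eqref{ode}, there are at least three distinct tangent vectors at each
vertex of $\Gamma$.
\end{proof}

\noindent Parametrize the edges of a net by $g$-arc length, and let
$s_1,\ldots,s_k$ be its end points. Derivatives at end points are
always taken in the outward direction. If $u$ and $v$ are restrictions
of smooth functions on $\R^n$, the balancing condition gives
\begin{equation}\label{green}
\int(uv''+u'v')=\sum_iu(s_i)v'(s_i).
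\end{equation}

\begin{lemma}\label{basic lem}
Each component of a net has end points and lies in their linear span.
If the net has $k$ end points, then at most $k$ half-edges issue from
any point of $\R^n$.
\end{lemma}
\begin{proof}
By \eqref{ode}, a linear function $u$ satisfies
$u''=u-\langle x,\tau\rangle u'$ in Euclidean arc length. At a maximum
that is not an end point, all outgoing derivatives vanish by the
balancing condition. So such a maximum is not positive. This proves the
first claim.

For $p\in\R^n$, put $v=\sqrt{d(p,\cdot)^2+\epsilon^2}$. Then $v''\ge0$,
and $\int v''\le k$ by \eqref{green}. As $\epsilon\to0$, each half-edge
issuing from $p$ contributes $1$ to this integral.
\end{proof}

\section{Existence of one Network}\label{ex sec}

\noindent In this section, the half-lines are distinct. Let $T$ be a
tree with leaves $1,\ldots,k$ whose other vertices have degree three,
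and let $v_i$ be the neighbor of the leaf $i$. For positions
$x_v\in\R^n$ of the inner vertices, define the renormalized length
\begin{equation}\label{energy}
E=\sum_{vw}d(x_v,x_w)+\sum_{i}\beta_i(x_{v_i}),
\end{equation}
where the first sum is over the edges between inner vertices.

\begin{lemma}
The minimum of $E$ over all such trees and positions is attained.
\end{lemma}
\begin{proof}
Let $2\eta$ be the smallest angle between two of the half-lines, and
choose $R$ with $\pi/(1+R^2)<\eta$. If $x$ encloses an angle of at
least $\eta$ with $l_i$, then by Lemma \ref{geod lem} the ray from $x$
asymptotic to $l_i$ contains a point $y\in B_R$. Hence
$$\beta_i(x)=d(x,y)+\beta_i(y)\ge d(0,x)-C.$$
For each $x$, this holds for all but at most one exceptional index, and
$\beta_i(x)\ge-d(0,x)$ holds for all indices. So
$\beta_i+\beta_j\ge-2C$ for $i\ne j$, and
$(\beta_i+\beta_j)(x)\ge2d(0,x)-2C$ if neither index is exceptional.

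Draw $T$ in the plane. The $k$ paths between consecutive leaves cover
each edge twice, so $2E$ is the sum of their renormalized lengths. If
the path from $i$ to $j$ contains $v$, its renormalized length is at
least $(\beta_i+\beta_j)(x_v)$. Each inner vertex lies on three of the
paths, and each leaf on only two. So some path through $v$ avoids the
exceptional index of $x_v$. We obtain $2E\ge2d(0,x_v)-2kC$ for every
$v$. As there are finitely many trees, the lemma follows.
\end{proof}

\noindent The usual argument for Steiner trees shows that a minimizer
does not degenerate.

\begin{lemma}\label{ex lem}
There is a regular expander out of $l_1,\ldots,l_k$ which is a
connected tree.
\end{lemma}
\begin{proof}
Formula \eqref{energy} makes sense for every finite connected graph
with marked vertices $v_1,\ldots,v_k$. This does not lower the minimum.
Indeed, after attaching the leaves, we can pass to a spanning tree,
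delete superfluous branches, suppress vertices of degree two, and split
vertices of higher degree by edges of length zero. None of these steps
increases $E$.

Take a minimizer, contract its edges of length zero, and realize the
edge to the leaf $i$ as a ray asymptotic to $l_i$. Suppose that two
half-edges issue from the same point of $\R^n$ and enclose an angle of
less than $120^\circ$. Here we also allow half-edges that start in the
interior of an edge. We identify their start points and replace short
initial pieces by a shorter tripod. This decreases $E$, a
contradiction.

So any $m$ unit tangents issuing from one point satisfy
$|\sum\tau_a|^2\le m-\frac12m(m-1)$. Hence $m\le3$, and the sum
vanishes if $m=3$. Each point of the tree has at least two half-edges,
and each vertex has at least three. Thus the tree is embedded and all
its vertices are balanced triple points.
\end{proof}

\section{Number of Triple Points}\label{triple sec}

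\noindent For an inner vertex $v$ of a net, let $\theta_{ab}\in[0,\pi]$
be the angles between its tangent vectors, and put
$$w(v)=\sum_{a<b}(\pi-\theta_{ab})\sin\theta_{ab}.$$
At a triple point, $w(v)=\sqrt3\,\pi/2$. All our upper bounds rest on
the following estimate.

\begin{lemma}\label{MA lem}
A net with $k$ end points satisfies $\sum_vw(v)\le k(k-2)$.
\end{lemma}
\begin{proof}
We use $g$-arc length. For points $s,t$ of the net, put
$$\rho(s,t)=\sqrt{d(s,t)^2+\epsilon^2},\qquad
I=\iint\left(\rho_{ss}\rho_{tt}-\rho_{st}^2\right)ds\,dt.$$
The function $\rho$ is smooth and convex on each product of two edges.
So the integrand is non-negative.

Consider two different half-edges at $v$, with tangents $\tau_a$,
$\tau_b$ and angle $\theta$, and measure $s$ and $t$ from $v$. As
$\epsilon\to0$, the functions $\epsilon^{-1}\rho(\epsilon s,\epsilon t)$
converge locally smoothly to $(1+|s\tau_a-t\tau_b|^2)^{1/2}$. The
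Hessian of the limit has determinant
$$\sin^2\theta\,\left(1+|s\tau_a-t\tau_b|^2\right)^{-2}.$$
For $0<\theta<\pi$, the map $(s,t)\mapsto s\tau_a-t\tau_b$ has Jacobian
$\sin\theta$ and sends $\{s,t>0\}$ onto a sector of opening
$\pi-\theta$. So the integral over this quadrant is
$\frac12(\pi-\theta)\sin\theta$. Summing over ordered pairs, we get
\begin{equation}\label{lower}
\liminf_{\epsilon\to0}I\ge\sum_vw(v).
\end{equation}

On the other hand, \eqref{green} yields
\begin{align*}
\int\rho_{ss}\rho_{tt}\,dt&=-\int\rho_{sst}\rho_t\,dt
  +\sum_i(\rho_{ss}\rho_t)(s,s_i),\\
\int\rho_{st}^2\,ds&=-\int\rho_{sst}\rho_t\,ds
  +\sum_i(\rho_t\rho_{st})(s_i,t).
\end{align*}
As $\rho$ is symmetric, it follows that
$$I=\sum_i\int(\rho_s\rho_{tt}-\rho_t\rho_{st})(s_i,t)\,dt.$$
Put $a_{ij}=\rho_s(s_i,s_j)$. Then $a_{ij}\le1$ and $a_{ii}=0$. Again
by \eqref{green},
$$\int(\rho_s\rho_{tt}+\rho_t\rho_{st})(s_i,t)\,dt=\sum_ja_{ij}a_{ji},
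\qquad\int\rho_{tt}(s_i,t)\,dt=\sum_ja_{ji}.$$
Combining these formulae, we obtain
$$I=\sum_{i\ne j}\bigl(1-(1-a_{ij})(1-a_{ji})\bigr)
-2\sum_i\int\bigl((1-\rho_s)\rho_{tt}\bigr)(s_i,t)\,dt.$$
The first sum is at most $k(k-1)$, and the last integrands are
non-negative. On the edge that ends at $s_i$, we have $\rho_s=-\rho_t$,
and $\rho_t$ increases from $-1+o(1)$ to $0$. So this edge contributes
$\frac12+o(1)$ to the $i$-th integral. Hence
$\limsup I\le k(k-1)-k$, and the claim follows from \eqref{lower}.
\end{proof}

\noindent Together with Lemma \ref{trunc lem}, this proves the bound in
Theorem \ref{main thm} (iii). In particular, a regular expander is a
finite graph with $k$ unbounded ends. The constant is small enough to
exclude loops for $k\le6$.

\begin{lemma}\label{loop lem}
A regular expander out of at most six half-lines contains no loop.
\end{lemma}
\begin{proof}
Divide a loop with vertices $v_1,\ldots,v_m$ into the geodesic
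triangles $v_1v_jv_{j+1}$. The first of them is non-degenerate. The
triangle inequality for angles gives $\frac{2\pi}3m<(m-2)\pi$, so
$m\ge7$.

Consider a component that contains a loop and has $k'\le6$ ends and $V$
vertices. Then $V\ge7$, and there are $(3V-k')/2$ bounded edges. Lemma
\ref{MA lem} gives $V\le5$ for $k'\le5$ and $V\le8$ for $k'=6$. So
$k'=6$, $V=8$, and there are nine bounded edges. Hence there are two
different loops. Each has at least seven edges, so their symmetric
difference has at most four edges. As it contains a loop, this is a
contradiction.
\end{proof}

\section{Number of Vertices}\label{vert sec}

\noindent For general vertices, $w(v)$ may be arbitrarily small. To
count them, we study the following particle systems.

Let $K\ge1$, and let $I$ be an open interval of length at most $K$. Let
$c,\mu:I\to(0,1]$ be smooth, with $|\dot\mu|\le1$. There are $m$
particles $z_i=(y_i,p_i):I\to\R^n\times\R^n$, with $y_i$ continuous and
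$$|p_i|\le K,\qquad a_i:=\sqrt{1-\mu^2|p_i|^2}\ge\tfrac12.$$
They are piecewise smooth and satisfy, except at finitely many times,
\begin{equation}\label{particles}
\dot y_i=c\,\frac{p_i}{a_i},\qquad|\dot p_i|\le K,\qquad
|\dot p_i-\dot p_j|\le K|z_i-z_j|.
\end{equation}
We are also given finitely many \emph{collisions} $(t,S)$, where
$t\in I$ and $S\subset\{1,\ldots,m\}$, with the following properties.
Simultaneous collisions have disjoint sets $S$. The points $y_i(t)$,
$i\in S$, coincide. The sums $\sum_Sp_i$ and $\sum_Sa_i$ do not jump at
$t$. Each $p_i$ jumps only in collisions that involve $i$. Finally, the
diameter of $\{p_i(t\pm):i\in S\}$, which we call the \emph{strength}
of the collision, is positive.

\begin{lemma}\label{coll lem}
The number of collisions is bounded in terms of $m$, $n$ and $K$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=1$, there is no collision. Constants
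$C$ depend only on $m$, $n$ and $K$. Put
$$\sigma^2=\sum_{i,j}\left(|z_i-z_j|^2+\mu^{-2}(a_i-a_j)^2\right).$$
The vectors $(a_i/\mu,p_i)$ have length $1/\mu$, and their sum does not
jump. Hence $\sigma$ is continuous. In the identity
$$\mu^{-1}(a_i-a_j)=
\left\langle\frac{\mu(p_i+p_j)}{a_i+a_j},\,p_j-p_i\right\rangle,$$
the first factor is bounded and has bounded derivative. So
$|\dot\sigma|\le C\sigma$, and there is $\sigma_0\ge0$ with
\begin{equation}\label{spread}
\sigma_0/C\le\max_{i,j}|z_i-z_j|\le\sigma_0\quad\text{on }I.
\end{equation}
If $\sigma_0=0$, there is no collision. So let $\sigma_0>0$.

Next we bound the sum of the strengths. Put $q_{ij}=a_jp_i-a_ip_j$.
Then $|q_{ij}|+|\dot q_{ij}|\le C\sigma_0$, and $q_{ij}$ is a positive
multiple of $\dot y_i-\dot y_j$. For a coordinate $\nu$ and
$\epsilon>0$, consider
$$B=\sum_{i,j}\chi_{ij}\,q_{ij}^\nu,\qquad
\chi_{ij}=\tanh\frac{y_i^\nu-y_j^\nu}\epsilon.$$
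At a collision, $B$ depends on the colliding particles only through
their common position and the two conserved sums. So $B$ is continuous.
As $|B|\le C\sigma_0$ and $\dot\chi_{ij}q_{ij}^\nu\ge0$, integration of
$\dot B$ gives
$$\sum_{i,j}\int_I|\dot\chi_{ij}|\,|q_{ij}^\nu|\le C\sigma_0.$$
Let $i$ and $j$ collide at time $t$. If $q_{ij}^\nu(t+)\ne0$, then
$|\chi_{ij}|$ increases from $0$ to $1-o(1)$ on every short interval
that starts at $t$, as $\epsilon\to0$. The same holds backwards in
time. Summing over $\nu$, we obtain
$$\sum_{(t,S)}\sum_{i,j\in S}\bigl(|q_{ij}(t-)|+|q_{ij}(t+)|\bigr)
\le C\sigma_0.$$
The map $v\mapsto v/\sqrt{1+\mu^2|v|^2}$ is $1$-Lipschitz and sends
$p_i/a_i$ to $p_i$. So $|p_i-p_j|\le4|q_{ij}|$. Since the mean of the
$p_i$, $i\in S$, does not jump, the sum of all strengths is at most
$C\sigma_0$.

Let $0<\delta<1$. We remove at most $C/\delta$ times from $I$ so that
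each remaining interval $J$ has length at most $\delta$, and the
strengths in $J$ add up to at most $\delta\sigma_0$. Then each
difference $z_i-z_j$ varies by at most $C\delta\sigma_0$ on $J$. If $i$
and $j$ collide in $J$, it follows that $|z_i-z_j|\le C\delta\sigma_0$
on all of $J$. For $\delta=\delta(m,n,K)$ small, \eqref{spread} shows
that the collisions in $J$ do not connect all particles. So on $J$ the
system splits into two smaller ones, to which the induction hypothesis
applies. At each removed time, there are at most $m$ collisions.
\end{proof}

\noindent In the rest of this section, constants depend only on $k$.
The quantity $w(v)$ controls how far a vertex is from being collinear.

\begin{lemma}\label{thin lem}
Let $\tau_1,\ldots,\tau_m$, $m\le k$, be the unit tangents at an inner
vertex $v$. There are signs $\varsigma_a$ with
$|\tau_a-\varsigma_a\tau_1|\le Cw(v)$ and
$|\sum\varsigma_a|\le Cw(v)$.
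\end{lemma}
\begin{proof}
We may assume that $w(v)$ is smaller than a positive constant of our
choice. Then every $\tau_a$ is close to $\tau_1$ or to $-\tau_1$. By
the balancing condition, the two groups have the same size. Within each
group, the angles are at most $Cw(v)$ by the definition of $w$. Using
the balancing condition again, we get $|\tau_1+\tau_b|\le Cw(v)$ for
$\tau_b$ in the second group.
\end{proof}

\noindent We now cut a net into boundedly many particle systems.

\begin{lemma}\label{vert lem}
A net with at most $k$ end points has at most $C(k)$ essential
vertices.
\end{lemma}
\begin{proof}
By Lemma \ref{basic lem}, we may assume $n\le k$, and all degrees are
at most $k$. To cut a net at a point means to replace this point by one
end point for each of its half-edges. We cut at all points over the
origin and shorten the edges that end there. The resulting net avoids
the origin and has at most $2k$ end points.

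\emph{Step 1: Total curvature.} As $\psi$ is monotone on an edge, the
integral of $|\psi'|$ over it is the sum of the values of $\psi-\pi/2$
for the two tangents that point into the edge at its ends. At a fixed
point, $\psi-\pi/2$ is an odd Lipschitz function of $\tau$. So Lemmata
\ref{thin lem} and \ref{MA lem} give
\begin{equation}\label{total}
\int\left(r+\tfrac1r\right)\sin\psi=\int|\psi'|
\le\pi k+C\sum_vw(v)\le C,
\end{equation}
where we use Euclidean arc length.

\emph{Step 2: Cutting.} Let $\phi$ be $\sin\psi$ or an entry of the
matrix $\tau\otimes\tau$. It is an even Lipschitz function of $\tau$.
By \eqref{total} and Lemma \ref{geod lem}, $\int|\phi'|\le C$. By Lemma
\ref{thin lem}, the values of $\phi$ at an inner vertex $v$ span an
interval of length at most $Cw(v)$. Let $Z(\lambda)$ consist of the
points on edges with $\phi=\lambda$ and of the vertices whose interval
contains $\lambda$. Then $\int\#Z(\lambda)\,d\lambda\le C$.

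Fix a small $\eta=\eta(k)$ and divide $[-1,1]$ into intervals of length
$\eta$. For each $\phi$ and each of these intervals, choose a value
$\lambda$ in it with $\#Z(\lambda)\le C/\eta$, and cut at $Z(\lambda)$.
We have made at most $C$ cuts. So there are at most $C$ end points and,
by Lemma \ref{basic lem}, at most $C$ components. It suffices to
consider one component. On it, each $\phi$ oscillates by at most
$2\eta$. Thus one of the following holds on the whole component:
\begin{enumerate}[(A)]
\item $\sin\psi\le3\eta$,
\item $\sin\psi\ge\eta$, and $\langle\tau,e\rangle^2\ge1-2n\eta$ for a
  fixed unit vector $e$.
\end{enumerate}

Put $T=|x|$ in case (A) and $T=\langle x,e\rangle$ in case (B). Orient
the edges so that $T$ increases. For $\eta$ small, $a=dT(\tau)$ lies in
$(1-\frac1k,1]$. By the balancing condition, each inner vertex then has
as many incoming as outgoing edges. Pairing them, we decompose the
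component into at most $C$ monotone paths between end points.

The values of $T$ at the end points divide its range into at most $C$
open intervals, and at most $C$ vertices lie on the dividing levels.
Fix one of these intervals. We claim that the paths over it form a
particle system with $K\le C$, whose collisions are the essential
vertices. Then Lemma \ref{coll lem} finishes the proof. In both cases
below, the conservation laws are the balancing condition.

\emph{Step 3: Case \textup{(A)}.} Let the interval be $(r_0,r_1)$. Put
$$\mu=\frac{r_0e^{r_0^2/2}}{re^{r^2/2}},\qquad t=-\mu,\qquad
y=\frac xr,\qquad\tau=ay+\mu p,$$
so that $p\perp y$. The time $t$ lies in $(-1,0)$. By Lemma
\ref{geod lem}, $y\wedge p$ is constant on edges. Hence
$$\dot y=c\,\frac pa,\qquad\dot p=-c\,\frac{|p|^2}a\,y,\qquad
c=\frac1{1+r^2}.$$
The function $\sum_i\mu^{-2}(1-a_i)=\sum_i|p_i|^2/(1+a_i)$ is
continuous. It is non-increasing, since $|p_i|$ is constant and $a_i$
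is non-decreasing on edges. At $r=r_0$, it is at most the number $m$ of
paths. So $|p_i|^2\le2m$, and \eqref{particles} follows.

\emph{Step 4: Case \textup{(B)}.} By \eqref{total}, $\int(1+r)\le C$ on
the component. So $r$ oscillates by at most $C$, and the component has
Euclidean length at most $C/R$, where $R=1+\max r$. Put $\mu=c=1$ and
$$t=R\langle x,e\rangle,\qquad y=R\,(x-\langle x,e\rangle e),\qquad
\tau=ae+p.$$
The time interval has length at most $C$, and \eqref{ode} gives
$$\dot y=\frac pa,\qquad
\dot p=\frac1a\left(\frac y{R^2}
-\Bigl\langle\frac xR,\tau\Bigr\rangle p\right).$$
As $|x|\le R$ and $R\ge1$, we again obtain \eqref{particles}.
\end{proof}

\section{Uniqueness}\label{uniq sec}

\noindent By Lemmata \ref{trunc lem}, \ref{basic lem} and
\ref{vert lem}, an expander out of $l_1,\ldots,l_k$ has at most $C(k)$
vertices and edges, counted with multiplicity. Its unbounded ends,
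counted with multiplicity, are therefore asymptotic to
$l_1,\ldots,l_k$. So the number of possible types is bounded in terms
of $k$.

\begin{lemma}\label{uniq lem}
Two expanders of the same type coincide.
\end{lemma}
\begin{proof}
A component without vertices is a complete geodesic and is determined
by its two half-lines. We discard such components. Move each vertex of
the first expander to the corresponding vertex of the second along a
geodesic parametrized on $[0,1]$. Define $E$ as in \eqref{energy}, with
multiplicities. Every term of $E$ is convex on $[0,1]$, and the
balancing conditions give $E'(0)=E'(1)=0$. Hence every term is affine.
By the strict convexity properties in Section \ref{eqn sec}, the
initial velocity of a vertex is tangent to all edges at this vertex.
These are not collinear, so the velocity vanishes.
\end{proof}

\noindent This proves part (ii) of Theorem \ref{main thm}. Now let
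$k=3$. By Lemma \ref{basic lem}, every vertex is a triple point, and by
Lemma \ref{MA lem} there is at most one. As the number of ends is odd,
there is exactly one. So the expander consists of three rays with a
common start point. There is only one such type. In view of Lemmata
\ref{ex lem} and \ref{loop lem}, Theorem \ref{main thm} follows.

\section{Existence of Networks with Many Triple Points}\label{many sec}

\noindent Fix unit vectors $u_1,u_2,u_3\in\R^2$ with sum zero. In this
section, graphs are bipartite, and all edges are oriented from the
first class of vertices to the second. Each edge has a length $\ell>0$
and a color $1$, $2$ or $3$. Each vertex is either an end point or
meets exactly one edge of each color.

A function $h$ on the vertices is extended affinely to the edges. We
write $\Delta h$ for its increment along an edge, and
$h'=\Delta h/\ell$. A \emph{flow} is a function $j$ on the edges whose
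three values at each inner vertex add up to zero. On a finite graph,
$\sum\langle j,\Delta u\rangle$ then depends only on the values of $u$
at the end points. If $h'$ is a flow, we write its values on the edges
of colors $1,2,3$ at an inner vertex $v$ as
$$F(v)-Q(v),\qquad-F(v)-Q(v),\qquad2Q(v).$$

The following lemma turns a suitable bending $h$ of an immersed planar
network $X$ into an expander.

\begin{lemma}\label{lift lem}
Let $G$ be a finite graph as above with $m$ end points. Let
$(X,h):G\to\R^2\times\R^{n-2}$, $n\ge3$, be injective. Assume that
$X'=u_a$ on edges of color $a$ and that $h'$ is a flow. Assume further
that there is a real function $\Theta$ on the inner vertices such that,
on every edge $vw$ between inner vertices,
\begin{equation}\label{theta}
\Delta\Theta=\langle F(v)+F(w),\Delta Q\rangle,
\end{equation}
and that $F(v)\ne F(w)$ if this edge has color $3$. Then, for every
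$k\ge2m$, some regular expander out of $k$ distinct half-lines in
$\R^n$ contains a copy of $G$.
\end{lemma}
\begin{proof}
\emph{Step 1: There is an $\R^2$-valued flow $W$ with
$\langle X',W\rangle=|h'|^2$.} Put $b_1=\frac12(u_1-u_2)$ and
$b_2=\frac12u_3$, so that $u_1=b_1-b_2$ and $u_2=-b_1-b_2$. At each
inner vertex, define $W_1,W_2,W_3\in\R^2$ by
\begin{align*}
(\langle W_a,b_1\rangle)_a&=
  \bigl(|F|^2-\Theta,\ -|F|^2-\Theta,\ 2\Theta\bigr),\\
(\langle W_a,b_2\rangle)_a&=
  \bigl(2\langle F,Q\rangle-\Theta-|Q|^2,\
  -2\langle F,Q\rangle+\Theta-|Q|^2,\ 2|Q|^2\bigr).
\end{align*}
Then $\sum W_a=0$, and $\langle u_a,W_a\rangle=|h'|^2$ on the edge of
color $a$. As $u_a$ and $b_1$ are independent, it remains to check that
$\langle W_a,b_1\rangle$ agrees at both ends of this edge. For the
colors $1,2,3$, we have $\Delta F=\Delta Q$, $\Delta F=-\Delta Q$ and
$\Delta Q=0$, respectively. So in each case this is \eqref{theta}.

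\emph{Step 2: Rigidity.} Suppose that we displace the inner vertices of
$(X,h)$ so that all edges keep their directions. We claim that no
vertex moves. Let $\nu\in\R^2$ be a unit vector orthogonal to $u_3$. At
each inner vertex, exactly one edge is rising, in the sense that it
leads to larger values of $\langle X,\nu\rangle$. Among the vertices
that move, let $v$ maximize $\langle X,\nu\rangle$, and let $vw$ be its
edge of color $3$. The far end of the rising edge at $v$ is fixed, so
$v$ moves along this edge. The same holds for $w$, unless it is an end
point and thus fixed. The difference of the two displacements is
parallel to $vw$.

If $w$ is an end point, this is impossible. Otherwise, the edges at $v$
and the edges at $w$ span different planes, because $F(v)\ne F(w)$. So
$vw$ and the two rising edges have independent directions, and we again
have a contradiction.

\emph{Step 3: Minimization.} Up to a homothety and a constant factor,
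the metric $e^{\epsilon^3|x|^2}|dx|^2$ equals $g$. Let $(\xi,\eta)$
range over a small closed ball around $(X,h)$ in the space of vertex
positions with fixed end points. Place the vertices at
$(\xi,\epsilon\eta)$ and join them by geodesics of this metric. The
total length is
$$L(\xi)+\tfrac12\epsilon^2D(\xi,\eta)+O(\epsilon^3),\qquad
L=\sum|\Delta\xi|,\qquad D=\sum\frac{|\Delta\eta|^2}{|\Delta\xi|}.$$
As $X'$ is a flow, $L(\xi)\ge\sum\langle X',\Delta\xi\rangle=L(X)$.

Let $(\xi,\eta)$ be a limit, as $\epsilon\to0$, of minimizers in the
ball. Comparison with $(X,h)$ gives $L(\xi)=L(X)$ and
$D(\xi,\eta)\le D(X,h)$. So $\Delta\xi=\ell^*X'$ for positive numbers
$\ell^*$. By Step 1,
$$D(\xi,\eta)=\sum\frac{|\Delta\eta-\ell^*h'|^2}{\ell^*}
+2\sum\langle h',\Delta\eta\rangle-\sum\langle W,\Delta\xi\rangle.$$
The last two terms depend only on the end points, so together they
equal $D(X,h)$. Hence $\Delta\eta=\ell^*h'$, and $(\xi,\eta)=(X,h)$ by
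Step 2.

For small $\epsilon$, the minimizers thus lie in the interior of the
ball and satisfy the balancing condition. After division of the last
$n-2$ coordinates by $\epsilon$, their edges converge in $C^1$ to those
of $(X,h)$. So they are embedded. Rescaling, we obtain an embedded net
for $g$ with graph $G$.

\emph{Step 4: The ends.} Let $p$ be an interior point of an edge that
leads to an end point or to infinity. Let $C_p$ be the union of the
open geodesic rays from $p$ that enclose an angle of $60^\circ$ with
the outward direction of this edge. The distance from a point off a
geodesic is strictly convex along the geodesic. So the cones $C_p$ are
pairwise disjoint, and we can choose $p$ such that $C_p$ meets the
network in a set of length zero. Then almost every ray of $C_p$ misses
the network and is asymptotic to a half-line not used so far. We delete
the edge beyond $p$ and attach two such rays that lie opposite to each
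other in $C_p$. They form a balanced triple point at $p$.

Doing this successively for all end points, we obtain a regular
expander out of $2m$ distinct half-lines. Each repetition on an
unbounded edge adds one more half-line.
\end{proof}

\noindent We apply this to pieces of a periodic graph, known in
crystallography as the $\mathrm{ThSi}_2$ net. Let $G_0$ have the
vertices $A_1,A_2,B_1,B_2$ and the following edges:
$$\begin{array}{c|cccccc}
&a_1&b_1&a_2&b_2&c_1&c_2\\\hline
\text{from, to}&A_1B_1&A_1B_1&A_2B_2&A_2B_2&A_1B_2&A_2B_1\\
\text{color}&1&2&1&2&3&3\\
\text{length}&132&12&3&33&9/8&9/8
\end{array}$$
Let $\tilde G$ be its covering with deck group $H_1(G_0)\cong\Z^3$. We
identify functions on $G_0$ with periodic functions on $\tilde G$.

Every flow on $G_0$ has the values $f_i-q$ on $a_i$, $-f_i-q$ on $b_i$,
and $2q$ on $c_i$. We denote it by $[f_1,f_2,q]$. On $\tilde G$, it
equals $\phi'$ for a primitive $\phi$, which we normalize to vanish at
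a fixed vertex. The periods of $\phi$ over the cycles
\begin{equation}\label{cycles}
a_1-b_1,\qquad a_2-b_2,\qquad a_1+b_1+a_2+b_2-2c_1-2c_2
\end{equation}
are
$$P_1=144f_1-120q,\qquad P_2=36f_2+30q,\qquad P_3=120f_1-30f_2-189q,$$
and we have
\begin{equation}\label{form}
\sum_{G_0}\ell\,(\phi')^2=f_1P_1+f_2P_2-qP_3.
\end{equation}
Let $X:\tilde G\to\R^2$ be the primitive with $X'=u_a$ on edges of
color $a$. The linear functions of $X$ are the primitives of the real
flows with $f_1=f_2$.

\begin{lemma}\label{emb lem}
If $Y$ is the primitive of a real flow with $f_1\ne f_2$, then
$(X,Y):\tilde G\to\R^3$ is a bi-Lipschitz embedding, and its periods
form a lattice of rank three.
\end{lemma}
\begin{proof}
Every real primitive is a linear function of $(X,Y)$. The form
\eqref{form} is positive definite, so the periods form a lattice of
rank three. By periodicity, it remains to show injectivity.

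Let $\Lambda$ be generated by the first two cycles in \eqref{cycles}.
Then $\tilde G/\Lambda$ is an infinite chain in which double and single
edges alternate. The primitive of $[\frac56,-\frac56,1]$ has
$P_1=P_2=0$ and is strictly monotone along this chain. So two points
with the same image either differ by an element of $\Lambda$, and then
coincide, or lie over the same double edge, say of the form
$\{a_1,b_1\}$. Its preimage consists of infinite zigzag paths, which
are translates of each other by multiples of $a_2-b_2$. The primitive
of $[0,1,0]$ is constant on each path and distinguishes the paths. The
primitive of $[1,0,0]$ is strictly monotone along each of them.
\end{proof}

\noindent To obtain quadratic growth, we wrap one of the three
directions around the origin of $\C=\R^2$.

\begin{lemma}\label{floq lem}
There are a quotient $G$ of $\tilde G$ and a map $h:G\to\C$ with the
following properties. The map $X$ descends to $G$, and $(X,h)$
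satisfies the hypotheses of Lemma \ref{lift lem}, except that $G$ is
infinite. The deck group of $G\to G_0$ acts on $X$ by a lattice of
translations of $\R^2$, with finite kernel.
\end{lemma}
\begin{proof}
Let $\phi$ be the primitive of the complex flow $[f_1,f_2,q]$, where
$f_1=1+iy_1$ and $f_2=1+iy_2$ with real $y_1,y_2$. We work near
\begin{equation}\label{base}
y_1=3,\qquad y_2=-3,\qquad q=2+2i,\qquad\theta=0,
\end{equation}
where $\theta$ is a further real parameter. At this point,
$$P_1=-96+192i,\qquad P_2=96-48i,\qquad P_3=-288+72i.$$
For small $\delta>0$, we make the ansatz
$$h=\delta^{-1}e^{\delta\phi}(1+\delta^2\chi),\qquad
\Theta=e^{2\delta\re\phi}(\theta+\delta\Theta_1)$$
at the vertices. Here $\chi$ and $\Theta_1$ are a complex and a real
function on the vertices of $G_0$ that vanish at $A_1$.

\emph{Step 1: The flow condition.} We divide the condition that $h'$ is
a flow at $v$ by $\delta e^{\delta\phi(v)}$. As $\phi'$ is a flow, this
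gives an equation on $G_0$ that extends smoothly to $\delta=0$. There
it reads
$$\sum_{vw}\left(\frac{\chi(w)-\chi(v)}\ell
+\frac\ell2(\phi')^2\right)=0,$$
with the sum over the edges at $v$. These four equations have a
solution $\chi$, which is then unique, if and only if
\begin{equation}\label{H}
f_1P_1+f_2P_2-qP_3=0.
\end{equation}
This holds at \eqref{base}, and the derivative with respect to $q$ is
$-2P_3\ne0$. By the implicit function theorem, we find $q$ and $\chi$,
smooth in $(\delta,y_1,y_2)$, such that $h'$ is a flow.

Over $A_j$ and $B_j$, we then have
$$F=e^{\delta\phi}(f_j+\delta F_1),\qquad
Q=e^{\delta\phi}(q+\delta Q_1),$$
where $F_1$ and $Q_1$ are periodic and smooth in the parameters. As
$f_1\ne f_2$, the values of $F$ at the ends of an edge of color $3$
differ for small $\delta$.

\emph{Step 2: Equation \eqref{theta}.} For $\delta=0$, put
$\omega=q\,\Delta\phi+\Delta Q_1$. We expand the relations
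$\Delta Q=\Delta F$ on $a_j$, $\Delta Q=-\Delta F$ on $b_j$ and
$\Delta Q=0$ on $c_j$ to first order in $\delta$. This shows that
$\omega=\pm(f_j\Delta\phi+\Delta F_1)$ on $a_j$ and $b_j$,
respectively, and $\omega(c_j)=0$. Hence
$$\omega(a_j)-\omega(b_j)=qP_j,\qquad\omega(a_j)+\omega(b_j)=f_jP_j.$$
We divide \eqref{theta} by $\delta e^{2\delta\re\phi(v)}$. The
resulting six equations on $G_0$ extend smoothly to $\delta=0$, where
they read
$$2\theta\re\Delta\phi+\Delta\Theta_1=
\begin{cases}2\re(\bar f_j\,\omega)&\text{on }a_j,\ b_j,\\
0&\text{on }c_j.\end{cases}$$
They have a solution $\Theta_1$, which is then unique, if and only if
both sides have the same sums over the cycles \eqref{cycles}. This
means
\begin{equation}\label{XY}
\begin{aligned}
\re(\bar f_jqP_j)-\theta\re P_j&=0,\qquad j=1,2,\\
|f_1|^2\re P_1+|f_2|^2\re P_2-\theta\re P_3&=0.
\end{aligned}
\end{equation}
These equations hold at \eqref{base}, where
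$\bar f_1qP_1=\bar f_2qP_2=1920i$ and $|f_1|=|f_2|$.

Consider the real and imaginary parts of \eqref{H} and the three
equations \eqref{XY}. Their derivatives with respect to
$(y_1,y_2,\re q,\im q,\theta)$ at \eqref{base}, divided by
$48,48,96,24,36$, respectively, are the rows of
$$\begin{pmatrix}
-8&2&12&3&0\\
-4&4&-3&12&0\\
8&0&-5&-10&1\\
0&-8&5&-20&-4\\
-16&-16&-25&0&8
\end{pmatrix}.$$
The determinant is $105984\ne0$. By the implicit function theorem, we
find $y_1$, $y_2$, $\theta$ and $\Theta_1$, smooth in $\delta$, such
that \eqref{theta} holds for all small $\delta>0$.

\emph{Step 3: The quotient.} On all of $\tilde G$, we can write
$\delta h=\exp(\delta\phi+\delta^2\tilde\chi)$, where $\tilde\chi$ is
periodic and Lipschitz, uniformly in $\delta$. Put
$Y_\delta=\im(\phi+\delta\tilde\chi)$. Lemma \ref{emb lem} applies to
$Y_0$, and the Lipschitz constant of $Y_\delta-Y_0$ tends to zero. So
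$(X,Y_\delta)$ is injective for small $\delta$.

The lengths are rational. So the periods of $X$ form a lattice in
$\R^2$, and the deck transformations that preserve $X$ form an infinite
cyclic group. Let $\gamma$ be a generator. It preserves $\re\phi$,
since $\re f_1=\re f_2$. It changes $Y_\delta$ by a constant
$\lambda(\delta)$, which is continuous in $\delta$, and
$\lambda(0)\ne0$ by Lemma \ref{emb lem}. Choose a small $\delta>0$ with
$\delta|\lambda(\delta)|=2\pi/N$ for an integer $N$. Then $X$, $h$ and
$\Theta$ descend to $G=\tilde G/\langle N\gamma\rangle$. If $(X,h)$
agrees at two points of $\tilde G$, their values of $Y_\delta$ differ
by a multiple of $2\pi/\delta$. By the injectivity of $(X,Y_\delta)$,
the points differ by a multiple of $N\gamma$. So $(X,h)$ is injective
on $G$.
\end{proof}

\noindent We can now prove Theorem \ref{sharp thm}. In the graph of
Lemma \ref{floq lem}, keep the vertices with $|X|\le R$, the edges
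between them, and the adjacent halves of their other edges. For large
$R$, this graph has at least $cR^2$ inner vertices and at most $CR$ end
points. Lemma \ref{lift lem}, with $R=k/(2C)$, gives the claim in
$\R^4$ for large $k$.

In $\R^3$, let $h$ be the primitive of $[1,-1,0]$ on $\tilde G$. Then
$Q=0$, so \eqref{theta} holds with $\Theta=0$. Moreover, $F$ has the
values $1$ and $-1$ at the ends of each edge of color $3$, and $(X,h)$
is injective by Lemma \ref{emb lem}. The vertices with $|(X,h)|\le R$
give a graph with at least $cR^3$ inner vertices and at most $CR^2$ end
points. We apply Lemma \ref{lift lem} again.

For the finitely many remaining values of $k$, we use Lemma
\ref{ex lem} and decrease $c$. Theorem \ref{sharp thm} follows.

\begin{appendix}
\section{Further Results and Open Problems}\label{further sec}

\begin{remark}\label{hept rem}
Planar expanders with loops are known to exist, see \cite{INS}. One
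with seven ends is obtained from the geodesic polygon with vertices
$Re^{2\pi ij/7}$. Its angles tend to $5\pi/7$ as $R\to0$. As
$R\to\infty$, its sides meet a fixed ball by Lemma \ref{geod lem}. So
$re^{r^2/2}\sin\psi$ stays bounded on them, and the angles tend to
zero. For some $R$, they equal $2\pi/3$, and we attach radial rays.
Thus the range $k\le6$ in Theorem \ref{main thm} is optimal in every
dimension.
\end{remark}

\begin{remark}
The number of expanders can grow faster than exponentially in $k$. Take
the positive coordinate half-axes in $\R^k$, and apply all permutations
of the coordinates to the tree of Lemma \ref{ex lem}. This tree has
fewer than $2^k$ automorphisms. So we obtain at least $k!/2^k$
different connected regular expanders.
\end{remark}

\begin{remark}
By \cite{AA}, a stationary integral one-dimensional varifold in a
Riemannian manifold is a locally finite union of geodesic arcs with
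integer multiplicities. Applying this to $g$, we see that Theorem
\ref{main thm} covers all integral varifolds that solve \eqref{ode}
weakly and have the tangent cone $l_1+\ldots+l_k$ at infinity.
\end{remark}

\begin{problems}\leavevmode
\begin{enumerate}[(i)]
\item In $\R^3$, the maximal number of triple points of a regular
  expander lies between $ck^{3/2}$ and $Ck^2$. What is its order?
\item What is the optimal constant in front of $k^2$ in Theorem
  \ref{main thm} (iii)?
\item How fast does the maximal number of expanders out of $k$
  half-lines grow?
\end{enumerate}
\end{problems}
\end{appendix}

\begin{thebibliography}{99}

\bibitem{AA} W.~K. Allard and F.~J. Almgren, Jr., \emph{The structure
of stationary one dimensional varifolds with positive density}, Invent.
Math. \textbf{34} (1976), 83--97.

\bibitem{BGS} W.~Ballmann, M.~Gromov, and V.~Schroeder, \emph{Manifolds
of nonpositive curvature}, Progress in Mathematics 61, Birkh\"auser,
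1985.

\bibitem{Bony} J.-M. Bony, \emph{Solutions globales born\'ees pour les
mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1
d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles, 1987.

\bibitem{Bosch} H.~Bosch, \emph{A partial $\epsilon$-regularity theorem
for integral stationary geodesic networks in $\R^n$}, arXiv:2607.23872.

\bibitem{HI} E.~Heintze and H.-C. Im~Hof, \emph{Geometry of
horospheres}, J. Differential Geom. \textbf{12} (1977), 481--491.

\bibitem{INS} T.~Ilmanen, A.~Neves, and F.~Schulze, \emph{On short time
existence for the planar network flow}, arXiv:1407.4756.

\bibitem{LMPS} J.~Lira, R.~Mazzeo, A.~Pluda, and M.~S\'aez,
\emph{Short-time existence for the network flow}, arXiv:2101.04302.

\bibitem{MS} R.~Mazzeo and M.~S\'aez, \emph{Self-similar expanding
solutions for the planar network flow}, arXiv:0704.3113.

\bibitem{Mem} Y.~Memarian, \emph{On the maximum number of vertices of
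critically embedded graphs}, preprint.

\bibitem{NP} A.~Nabutovsky and F.~Parsch, \emph{Geodesic nets: some
examples and open problems}, arXiv:1904.00483.

\bibitem{Parsch} F.~Parsch, \emph{Geodesic nets with three boundary
vertices}, arXiv:1803.03728.

\bibitem{Saez} M.~S\'aez Trumper, \emph{Uniqueness of self-similar
solutions to the network flow in a given topological class},
arXiv:0810.2514.

\bibitem{SS} O.~C. Schn\"urer and F.~Schulze, \emph{Self-similarly
expanding networks to curve shortening flow}, arXiv:math/0702698.

\bibitem{SW} F.~Schulze and B.~White, \emph{A local regularity theorem
for mean curvature flow with triple edges}, arXiv:1605.06592.

\bibitem{Serre} D.~Serre, \emph{Hard spheres dynamics: weak vs strong
collisions}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 243--264.

\bibitem{Vas} L.~N. Vaserstein, \emph{On systems of particles with
finite-range and/or repulsive interactions}, Comm. Math. Phys.
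\textbf{69} (1979), 31--56.

\end{thebibliography}

\end{document}
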